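\documentclass{amsart}

\usepackage{a4wide}
\usepackage{amsmath,amssymb}

\newcommand{\kk}{\Bbbk}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Sy}{\mathbb{S}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\ar}{{\bullet\to\bullet}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\MC}{MC}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\Conc}{Conc}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
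\newtheorem{remark}{Remark}

\begin{document}

\title{Three homotopies for algebras over props}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a Koszul operad in characteristic zero, Dotsenko and Poncin related three notions of a homotopy between homotopy morphisms: concordance, homotopy of Maurer--Cartan elements, and Markl's operadic homotopy. We extend this comparison to triangulated quasi-free props, to homotopies of all dimensions, and to arbitrary ground rings, and we show that the operadic notion is unique up to isomorphism. For augmented props over a field, our assumptions are necessary and sufficient for the ``homotopy hypothesis'' on which that notion rests. We also compute the obstruction for the prop of homotopies to resolve strict morphisms of strict algebras. It vanishes for bialgebras and Lie bialgebras, but not for all Koszul properads.
\end{abstract}

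\maketitle

\section{Introduction}

Homotopy morphisms make homotopy categories of algebras accessible to computation, provided that one can say when two of them are homotopic. The answer is best understood for algebras over a Koszul operad in characteristic zero. Many familiar structures lie outside that setting. Bialgebras have operations with several outputs and non-quadratic relations, Frobenius algebras have operations with no inputs or no outputs, and the algebras of algebraic topology are usually defined over the integers. A language that covers all of these is that of props over a commutative ring.

\smallskip

Three definitions of a homotopy between homotopy morphisms from $X$ to $Y$ are in use.
\begin{itemize}
\item A \emph{concordance} is a family of homotopy morphisms parametrised by the interval, or a homotopy morphism from $X$ to a path object of~$Y$.
\item Homotopy morphisms solve a Maurer--Cartan equation. Solutions can be compared by a \emph{Quillen homotopy} or by a \emph{gauge homotopy}~\cite{Get}.
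\item An \emph{operadic homotopy}, in the sense of Markl~\cite{Mar}, is an algebra over a two-coloured resolution with prescribed generators and prescribed leading terms of the differential. Following~\cite{DP}, we call the existence of such a resolution the \emph{homotopy hypothesis}.
\end{itemize}

For a Koszul operad in characteristic zero, Dotsenko and Poncin~\cite{DP} identified the first two notions, proved the homotopy hypothesis (see also \cite{Dou}), and showed that the operads of concordances and of operadic homotopies have equivalent homotopy categories of algebras. Vallette~\cite{Val} then matched these relations with the homotopy relation of a model category. Still in characteristic zero, Maurer--Cartan spaces of homotopy morphisms were studied for cobar constructions of cooperads by Dolgushev, Hoffnung and Rogers~\cite{DHR}, and for those of coproperads by Hoffbeck, Leray and Vallette~\cite{HLV}; the latter paper is the closest to ours. In other characteristics, there are results for $A_\infty$-algebras and nonsymmetric operads \cite{dKW,Maz,Orn}, and for cobar constructions of quasi-planar cooperads~\cite{LR}.

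\smallskip

Our aim is to find the full range of validity of the theorem of~\cite{DP}. Let $\cQ$ be a quasi-free prop over a commutative ring $\kk$ satisfying the Sullivan triangulation condition. We assume neither that it is a cobar construction, nor that it is minimal, reduced or of finite type. Two conditions matter:
\begin{itemize}
\item[(P)] the generators of $\cQ$ are projective over the symmetric groups;
\item[(C)] $\kk$ contains $\QQ$, or every generator has an output, or every generator has an input.
\end{itemize}
Both are automatic over a field of characteristic zero. Under these conditions, we prove that the homotopy hypothesis holds in all dimensions and that its solution is unique up to isomorphism (Theorem~\ref{th:exist}). Operadic homotopies form a Kan complex that is weakly equivalent to those of concordances and of Quillen homotopies, and isomorphic to that of gauge homotopies, whenever these are defined (Theorems \ref{th:compare} and~\ref{th:gauge}). Conversely, the homotopy hypothesis implies (P) over every ring, and implies (C) for augmented props over a field (Theorem~\ref{th:sharp}).

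If $\cQ$ resolves an operad $\cP$, the operad of homotopies resolves the operad of strict morphisms of $\cP$-algebras. This is the one statement of \cite{DP} that does not extend to props. We compute the homology of the prop of homotopies as a $\Tor$ over $\cP$ (Theorem~\ref{th:tor}). In characteristic zero, it follows that the statement remains true for bialgebras and Lie bialgebras, and that it is false for a Koszul properad with two generators.

Two acyclicity statements take the place of the limiting procedure of~\cite{DP}. The first says that the ways of cutting a directed graph in two form a contractible complex; it produces homotopy morphisms. The second is a form of the acyclic models theorem; it produces homotopies, their uniqueness, and path objects.

\smallskip

Section~\ref{sec:background} contains our conventions and these two statements. In Section~\ref{sec:notions}, we define the notions of homotopy for props. Section~\ref{sec:hypothesis} settles the homotopy hypothesis, and Section~\ref{sec:comparison} compares the notions. In Section~\ref{sec:strict}, we discuss strict algebras. Section~\ref{sec:future} lists some questions that remain open.

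\section{Homotopical algebra of props}\label{sec:background}

\subsection{Conventions}

Throughout, $\kk$ is a commutative ring. Complexes are unbounded, differentials have degree $-1$, and signs follow the Koszul rule. The suspension is denoted by~$s$, and the differential of a complex of maps by~$\partial$.

A \emph{collection} $\cU$ is a family of graded modules $\cU(r,m)$ over $\kk[S_m\times S_r^{\mathrm{op}}]$, for $r,m\ge0$. Its elements have $r$ inputs and $m$ outputs. It is \emph{projective} if all these modules are, and $\Hom_\Sy$ stands for equivariant maps. The free prop on $\cU$ is
\[
\cF(\cU)=\bigoplus_\Gamma\cU(\Gamma)_{\Aut\Gamma}.
\]
Here $\Gamma$ runs over the directed graphs with labelled legs and no directed cycles, not necessarily connected, and $\cU(\Gamma)$ is the tensor product of the components of $\cU$ over the vertices. Operads and properads are identified with the props they generate.

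\begin{definition}
A dg prop $\cQ=(\cF(\cV),d)$ is \emph{triangulated} if $\cV$ is projective over $\kk$ and is equipped with a decomposition $\cV=\bigoplus_{i\ge1}\cV_i$ such that $d\cV_i\subset\cQ_{<i}:=\cF(\cV_{<i})$. We call $i$ the \emph{stage} of a generator from $\cV_i$. We say that $\cQ$ is \emph{augmented} if $d\cV$ lies in the ideal generated by~$\cV$.
\end{definition}

From now on, $\cQ$ is a triangulated prop, and (P) and (C) are the conditions from the introduction. Attaching free generators shows that every dg prop over a $\QQ$-algebra has a resolution satisfying both. Over any ring, the same holds for operads, and for props in which the only operations without outputs are the scalars~$\kk$.

We shall use three elementary tools. The first is the \emph{lifting principle}. Let $\cU$ be a projective collection, and let $B\to B'$ be a morphism of dg collections which is a surjective quasi-isomorphism in the biarities where $\cU\neq0$. Then $\Hom_\Sy(\cU,B)\to\Hom_\Sy(\cU,B')$ is surjective with acyclic kernel. Thus cycles lift to cycles, and if a cycle $z$ maps to $\partial u'$, then $u'$ has a lift $u$ with $\partial u=z$.

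The second is the \emph{weight filtration}. If the generators are assigned non-negative integers, the weight of a monomial is the multiset of the integers at its vertices. Two weights are compared at the largest integer whose multiplicities differ. This is a well-order, and replacing a vertex by a graph whose vertices carry smaller integers lowers the weight. By transfinite induction, a filtered chain map is a quasi-isomorphism if the associated graded map is.

The third is where condition (C) enters.

\begin{proposition}\label{prop:rigid}
If a (possibly coloured) collection $\cU$ satisfies \textup{(P)} and \textup{(C)}, then $\cU(\Gamma)$ is a projective $\kk[\Aut\Gamma]$-module for every $\Gamma$. In particular, the functor $\cU(\Gamma)\otimes_{\Aut\Gamma}-$ is exact.
\end{proposition}

\begin{proof}
This is clear if $\kk\supset\QQ$. Otherwise, passing to a direct summand, we may assume that $\cU$ is free. If $\cU(\Gamma)\ne0$, then by (C) each connected component of $\Gamma$ has a leg. A basis element of $\cU(\Gamma)$ includes a numbering of the inputs and the outputs of each vertex. An automorphism that fixes the legs and respects these numberings is trivial, so $\cU(\Gamma)$ is free.
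\end{proof}

\subsection{Morphisms and homotopy morphisms}

For a dg prop $\cP$, let $\cP_\ar$ be the $\{x,y\}$-coloured prop of morphisms of $\cP$-algebras. It is generated by two copies $\cP_x$, $\cP_y$ of $\cP$ and a cycle $f\colon x\to y$ of degree zero, subject to the relations $f^{\otimes m}q_x=q_yf^{\otimes r}$ for $q\in\cP(r,m)$. For $\cQ_\ar$, it suffices to impose them for $q\in\cV$.

Put $\cW_0=\kk f$, $\cW_i=s\cV_i$ for $i\ge1$, and $\cW=\bigoplus_i\cW_i$. The inputs of $\cW$ have colour $x$ and its outputs have colour~$y$. Let $\pi\colon\cF(\cV_x\oplus\cV_y\oplus\cW)\to\cQ_\ar$ be the evident surjection that kills~$s\cV$.

\begin{definition}
A \emph{morphism prop} of $\cQ$ is a dg prop $\cM=(\cF(\cV_x\oplus\cV_y\oplus\cW),d)$ whose differential extends those of $\cQ_x$ and $\cQ_y$, kills $f$, and satisfies
\begin{equation}\label{eq:mor}
d(sv)=f^{\otimes m}v_x-v_yf^{\otimes r}+\tau(v),\qquad \tau(v)\in\cM_{<i}\cap\ker\pi,
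\end{equation}
for $v\in\cV_i(r,m)$. Here $\cM_{<i}$ is generated by the generators of stage less than~$i$. A \emph{homotopy morphism} of $\cQ$-algebras is an $\cM$-algebra.
\end{definition}

For the cobar construction of the Koszul dual of an operad or a properad, the usual notion of a homotopy morphism \cite{DP,HLV} has this form, up to the signs of generators. The next two propositions extend results that are due, in characteristic zero, to Markl \cite[Th.~7]{Mar} for minimal operads and to \cite{HLV} for cobar constructions. The inductive construction follows Markl's.

\begin{proposition}\label{prop:cuts}
Assume \textup{(P)} and \textup{(C)}. For every morphism prop, $\pi\colon\cM\to\cQ_\ar$ is a quasi-isomorphism. Moreover, forgetting the colours and erasing $f$ identifies each component of $\cQ_\ar$ with the subcomplex of $\cQ$ spanned by the graphs with no directed path from an input of colour $y$ to an output of colour~$x$.
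\end{proposition}

\begin{proof}
Use the weight filtration in which generators are numbered by their stage and $f$ is ignored. The associated graded differential vanishes on $\cQ_\ar$. On $\cM$, it is given by $sv\mapsto f^{\otimes m}v_x-v_yf^{\otimes r}$.

Erase the vertices $f$ from a monomial of $\cM$. What remains is a $\cV$-decorated graph $\Gamma$ with coloured legs, whose vertices are marked by $x$, $s$ or $y$; the positions of the vertices $f$ can be recovered from these data. Hence the associated graded complex is $\bigoplus_\Gamma\cV(\Gamma)\otimes_{\Aut\Gamma}D_\Gamma$, where $D_\Gamma$ is spanned by the possible markings and graded by the number of marks $s$. Its differential replaces a mark $s$ by $x-y$.

If $\Gamma$ has a directed path from a $y$-input to an $x$-output, then $D_\Gamma=0$. Otherwise, the vertices reachable from a $y$-input must be marked $y$, and those leading to an $x$-output must be marked~$x$. Call the other vertices free. The only constraint on their marks is that, for every edge $u\to u'$ between free vertices, $u$ is marked $x$ or $u'$ is marked~$y$.

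Choose a free vertex $u$ without free successors. The markings in which $u$ is marked $y$ span a subcomplex, which is a complex of the same kind with one free vertex fewer. In the quotient, $u$ is marked $s$ or $x$. These two marks impose the same constraints on the other vertices, so the quotient is the cone of an isomorphism. By induction, the homology of $D_\Gamma$ is $\kk$, concentrated in degree zero.

By Proposition~\ref{prop:rigid}, the homology of the associated graded complex is therefore the span of the monomials without $s\cV$, modulo the relations $f^{\otimes m}v_x=v_yf^{\otimes r}$. This is $\cQ_\ar$, and we have computed it to be the sum of $\cV(\Gamma)_{\Aut\Gamma}$ over the graphs with $D_\Gamma\neq0$.
\end{proof}

\begin{proposition}\label{prop:mor}
Assume \textup{(P)} and \textup{(C)}. Then $\cQ$ has a morphism prop. Any two morphism props $\cM$, $\cM'$ are related by an isomorphism that fixes $\cV_x$, $\cV_y$, $f$ and has the form $sv\mapsto sv+\eta(v)$ with $\eta(\cV_i)\subset\cM'_{<i}\cap\ker\pi$.
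\end{proposition}

\begin{proof}
Suppose that $\cM_{<i}$ has been constructed. By Proposition~\ref{prop:cuts} for $\cQ_{<i}$, the complex $\cM_{<i}\cap\ker\pi$ is acyclic. For $v\in\cV_i$, it contains the cycle $z(v)=f^{\otimes m}(dv)_x-(dv)_yf^{\otimes r}$. By (P), there is an equivariant $\tau$ with $d\tau=-z$, and then \eqref{eq:mor} gives $d^2(sv)=0$.

If an isomorphism $\phi$ has been constructed on $\cM_{<i}$, then $\phi\tau-\tau'$ is a cycle with values in $\cM'_{<i}\cap\ker\pi$. Write it as $d\eta$ and put $\phi(sv)=sv+\eta(v)$.
\end{proof}

\subsection{Bimodules and the Maurer--Cartan equation}

A \emph{$\cQ$-bimodule} is a lax symmetric monoidal dg functor from $\cQ^{\mathrm{op}}\otimes\cQ$ to complexes. In other words, it is a family of complexes $N(r,m)$ with commuting actions of $\cQ$ on inputs and outputs, and with a compatible horizontal product. Two $\cQ$-algebras $X$, $Y$ give the bimodule
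\[
\End_{X,Y}(r,m)=\Hom(X^{\otimes r},Y^{\otimes m}).
\]
We write $[N,N']$ for the set of morphisms of dg bimodules.

Let $M$ be the part of $\cM$ with all inputs of colour $x$ and all outputs of colour~$y$. Its monomials have three layers, taken from $\cQ_x$, $\cW$ and $\cQ_y$, so $M$ is the quasi-free bimodule on~$\cW$. The differentials of $M$ and $\cM$ determine each other, and $[M,\End_{X,Y}]$ is the set of homotopy morphisms from $X$ to~$Y$.

An element of $[M,N]$ is a map $\alpha\in\Hom_\Sy(\cW,N)$ of degree zero whose extension to $M$ satisfies $d\alpha(w)=\alpha(dw)$ for $w\in\cW$. When $\kk\supset\QQ$, this is the Maurer--Cartan equation of the (possibly curved) convolution $L_\infty$-algebra $s^{-1}\Hom_\Sy(\cW,N)$. The $j$-th bracket of that algebra comes from the terms of $d$ with $j$ vertices in $\cW$; compare \cite{DP,MV}.

\subsection{Chains, cochains and forms on simplices}\label{sec:simplices}

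Let $K^n$ be the normalised chain complex of $\Delta^n$, and let $C_n$ be its dual. The basis of $K^1$ is denoted by $\mathbf0$, $\mathbf1$, $\mathbf{01}$. When $\kk\supset\QQ$, let $\Omega_n$ be the algebra of polynomial differential forms on $\Delta^n$. Dupont's contraction (see \cite[\S3]{Get}) consists of simplicial chain maps $\iota\colon C_\bullet\to\Omega_\bullet$ and $I\colon\Omega_\bullet\to C_\bullet$, given by Whitney forms and by integration, and of a simplicial operator $h$ on $\Omega_\bullet$, such that
\begin{equation}\label{eq:dupont}
I\iota=\id,\qquad \id-\iota I=dh+hd,\qquad h\iota=0,\qquad Ih=0,\qquad h^2=0.
\end{equation}

The complexes $C_n^{\otimes m}$ and $\Omega_n$ are chain homotopy equivalent to~$\kk$. In the simplicial direction, each homogeneous component of $\Omega_\bullet$ has a contractible normalised complex \cite[\S1]{BG}. So does each homogeneous component of $C_\bullet^{\otimes m}$ for $m\ge1$. Indeed, for $m=1$ that complex is $\kk\xrightarrow{\sim}\kk$, and the general case follows from the Eilenberg--Zilber theorem.

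A simplicial or cosimplicial complex is \emph{homologically constant} if all its structure maps are quasi-isomorphisms. We write $\Hom_\Delta$ for the complex of graded maps that commute with the cosimplicial operators.

\begin{proposition}\label{prop:models}
Let $B^\bullet$ be a homologically constant cosimplicial complex, and let $r\ge1$. The restriction to dimension zero
\[
\Hom_\Delta((K^\bullet)^{\otimes r},B^\bullet)\to B^0
\]
is a surjective quasi-isomorphism. The same is true for cosimplicial objects truncated at any dimension.
\end{proposition}

\begin{proof}
A basis of $(K^n)^{\otimes r}$ is formed by the $r$-tuples of non-empty subsets of $\{0,\ldots,n\}$. Each tuple comes, by a unique injection $[q]\to[n]$, from a unique tuple that covers $\{0,\ldots,q\}$. Hence the latching object is the subcomplex spanned by the tuples that do not cover $\{0,\ldots,n\}$, and the quotient $J^n$ is a finite complex of free modules.

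The map from $B^n$ to its matching object is surjective \cite[X.4.9]{BK}. Its kernel $\nu^n$, the intersection of the kernels of the codegeneracies, is a natural direct summand of $B^n$. Its formation therefore commutes with homology, and $\nu^n$ is acyclic for $n\ge1$.

It follows that, for $n\ge1$, restriction from maps defined up to dimension $n$ to maps defined up to dimension $n-1$ is surjective, with the acyclic kernel $\Hom(J^n,\nu^n)$. Finally, the limit of a tower of surjective quasi-isomorphisms maps to each of its terms by a surjective quasi-isomorphism.
\end{proof}

\section{Notions of homotopies}\label{sec:notions}

In this section, $\cM$ is a morphism prop of $\cQ$, and $X$, $Y$ are $\cQ$-algebras. Each notion of homotopy is given by a simplicial set whose vertices are the homotopy morphisms from $X$ to $Y$. Two homotopy morphisms are homotopic in the corresponding sense if an edge joins them.

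\subsection{Concordance}

Let $\kk\supset\QQ$. The complexes $\Hom(X^{\otimes r},Y^{\otimes m}\otimes\Omega_\bullet)$ form a simplicial bimodule. The morphisms from $M$ to it form the simplicial set $\Conc^\Omega_\bullet(X,Y)$ of \emph{de Rham concordances}. For an operad, its edges are the homotopy morphisms from $X$ to $Y\otimes\Omega_1$, as in~\cite{DP}.

Polynomial forms cannot be used in characteristic $p$, where $f_0+t^p(f_1-f_0)$ would join any two chain maps. We replace them by cochains. The idea of doing so through a section is due to Berger and Fresse \cite{BF}; for path objects of algebras over props, see also~\cite{Yal}.

\begin{proposition}\label{prop:path}
Assume \textup{(P)}. If every generator has an output, then $Y\otimes C_\bullet$ has a structure of a simplicial $\cQ$-algebra, natural in $Y$ and equal to the given one in dimension zero. If every generator has an input, then $X\otimes K^\bullet$ is in the same way a cosimplicial $\cQ$-algebra.
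\end{proposition}

\begin{proof}
Put $\widetilde\cQ(r,m)=\Hom_\Delta((K^\bullet)^{\otimes m},\cQ(r,m)\otimes(K^\bullet)^{\otimes r})$. This is the complex of simplicial maps $C_\bullet^{\otimes r}\to\cQ(r,m)\otimes C_\bullet^{\otimes m}$. Under composition and tensor product these maps form a prop, which acts on $Y\otimes C_\bullet$. By Proposition~\ref{prop:models}, the projection $\widetilde\cQ\to\cQ$ is a surjective quasi-isomorphism in the biarities with $m\ge1$, and the same holds for each $\cQ_{\le i}$. Applying the lifting principle stage by stage, we obtain a section $\rho\colon\cQ\to\widetilde\cQ$ that maps $\cQ_{\le i}$ to $\widetilde{\cQ_{\le i}}$. For the second statement, use the prop $\Hom_\Delta((K^\bullet)^{\otimes r},\cQ(r,m)\otimes(K^\bullet)^{\otimes m})$.
\end{proof}

For any choice of these structures, we define \emph{\v Cech concordances} by
\[
\Conc^C_\bullet(X,Y)=[M,\End_{X,Y\otimes C_\bullet}],\qquad
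\Conc^K_\bullet(X,Y)=[M,\End_{X\otimes K^\bullet,Y}].
\]
Under (P) and (C), at least one of the three kinds of concordance is defined.

\subsection{Homotopy of Maurer--Cartan elements}

Let $\kk\supset\QQ$. \emph{Quillen homotopies} are Maurer--Cartan elements with coefficients in forms, and \emph{gauge homotopies} are those among them that satisfy Getzler's gauge condition~\cite{Get}:
\[
\MC_\bullet(X,Y)=[M,\End_{X,Y}\otimes\Omega_\bullet],\qquad
\gamma_\bullet(X,Y)=\{\alpha\in\MC_\bullet(X,Y)\colon h\alpha|_\cW=0\}.
\]
An edge $\alpha(t)+\lambda(t)\,dt$ lies in $\gamma_1$ exactly when $\lambda$ is constant. In that case $\alpha(t)$ is an integral curve of the gauge vector field of~$\lambda$, which is the definition used in~\cite{DP}.

\subsection{Operadic homotopy}

Consider the free prop $\cM^n$ on $\cV_x\oplus\cV_y\oplus\cW\otimes K^n$, with the cosimplicial structure induced from $K^\bullet$. We identify $\cW_0\otimes K^n$ with~$K^n$. Let $\cM^n_{<i}$ be generated by the generators of stage less than~$i$, and let $\cM^n_{[i]}$ be generated by $\cM^n_{<i}$ and the two copies of~$\cV_i$.

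\begin{definition}
A \emph{frame} on $\cM$ is a family of differentials making $\cM^\bullet$ a cosimplicial dg prop, such that $\cM^0=\cM$ and, on $\cW\otimes K^n$,
\[
d=\id\otimes d_K+\theta,\qquad \theta(\cW_i\otimes K^n)\subset\cM^n_{[i]}.
\]
The simplicial set of \emph{operadic homotopies} is $\Op_\bullet(X,Y)=[M^\bullet,\End_{X,Y}]$, where $M^n$ is the bimodule part of~$\cM^n$.
\end{definition}

For reasons of colour, $\theta$ vanishes on $\cW_0\otimes K^n$.

\begin{definition}
The prop $\cQ$ satisfies the \emph{homotopy hypothesis} if it has a morphism prop with a frame that has the following two properties.
\begin{itemize}
\item[(H1)] The image of $s\cV_i(r,m)\otimes K^n$ under $\theta$ lies in
\begin{equation}\label{eq:leading}
\bigl((K^n)^{\otimes m}\otimes\cV_i(r,m)_x\bigr)\ \oplus\ \bigl(\cV_i(r,m)_y\otimes(K^n)^{\otimes r}\bigr)\ \oplus\ \cM^n_{<i}.
\end{equation}
The first two summands are the \emph{leading terms}: one vertex of stage $i$, with a unary generator attached to each output, respectively to each input.
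\item[(H2)] For each $n$, the composite $\cM^n\to\cM\to\cQ_\ar$ is a quasi-isomorphism.
\end{itemize}
\end{definition}

\begin{remark}\label{rem:operad}
Let $\cQ\to\cP$ be a resolution of an operad. The non-zero components of the operads $\cQ_\ar$ and $\cP_\ar$ are copies of those of $\cQ$ and~$\cP$. Hence (H2) makes the operad $\cM^n$ a resolution of $\cP_\ar$. For a Koszul operad, with stages given by arity, the case $n=1$ is the setting of~\cite{DP}. Our formulation leaves the leading terms unspecified, because the symmetrisation used there needs denominators; we recover it in Theorem~\ref{th:gauge}. Of the other terms we ask that they involve only generators of lower stage, the unary ones included.
\end{remark}

For a simplicial subset $S\subset\Delta^n$, let $M^S\subset M^n$ be generated by the elements $w\otimes\sigma$ with $\sigma$ in~$S$. It is a dg sub-bimodule, and maps $S\to[M^\bullet,N]$ are the same as elements of $[M^S,N]$.

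\begin{proposition}\label{prop:expand}
For every frame and every bimodule $N$, the simplicial set $[M^\bullet,N]$ is a Kan complex. An element of $[M^n,N]$ is determined by its restriction to the vertex $0$ and by its values on $\cW\otimes\sigma$ for the simplices $\sigma\ni0$ of positive dimension. These values may be arbitrary equivariant maps of degree zero.
\end{proposition}

\begin{proof}
Let $S'$ be obtained from $S$ by adding a simplex $\sigma$ and one facet $\sigma'$ of it. For $w\in\cW_i$, the element $d(w\otimes\sigma)$ equals $\pm w\otimes\sigma'$ plus an expression in $M^S$, $\cW_{<i}\otimes\sigma$ and $\cW_{<i}\otimes\sigma'$. By induction on $i$, the collections $\cW\otimes\sigma$ and $d(\cW\otimes\sigma)$ freely generate $M^{S'}$ over~$M^S$. So a morphism defined on $M^S$ extends uniquely to $M^{S'}$ with prescribed values on $\cW\otimes\sigma$. One such step leads from a horn to $\Delta^n$. A sequence of them, with $\sigma$ as in the statement and $\sigma'=\sigma\setminus\{0\}$, leads from the vertex $0$ to~$\Delta^n$.
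\end{proof}

\section{The homotopy hypothesis}\label{sec:hypothesis}

\subsection{Existence and uniqueness}

A morphism of frames $\cM^\bullet\to\cN^\bullet$ is \emph{unitriangular} if it fixes $\cV_x$ and $\cV_y$ and has the form $\id+\eta$ on $\cW\otimes K^\bullet$, with $\eta(\cW_i\otimes K^n)\subset\cN^n_{[i]}$. Such a morphism is invertible.

\begin{theorem}\label{th:exist}
Over any commutative ring, a triangulated prop satisfying \textup{(P)} and \textup{(C)} satisfies the homotopy hypothesis. More precisely:
\begin{enumerate}
\item every frame has property \textup{(H2)};
\item every morphism prop has a frame with property \textup{(H1)};
\item for any two frames $\cM^\bullet$ and $\cN^\bullet$, every unitriangular isomorphism $\cM^0\to\cN^0$ extends to a unitriangular isomorphism of frames. In particular, all frames are isomorphic.
\end{enumerate}
The same holds for frames truncated at any dimension.
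\end{theorem}

\begin{proof}
(1) Number the generators in the order
\[
\cW_0\otimes K^n,\quad (\cV_1)_x\oplus(\cV_1)_y,\quad \cW_1\otimes K^n,\quad (\cV_2)_x\oplus(\cV_2)_y,\quad\ldots
\]
and use the corresponding weight filtration. The associated graded differential is induced by $d_K$. With $\cU=\cV_x\oplus\cV_y\oplus\cW$, the associated graded map of $\cM^n\to\cM$ is the sum of the maps
\[
\cU(\Gamma)\otimes_{\Aut\Gamma}(K^n)^{\otimes j}\to\cU(\Gamma)\otimes_{\Aut\Gamma}\kk.
\]
Here each vertex of $\Gamma$ is labelled by the summand of $\cU$ that decorates it, and $j$ counts the vertices from~$\cW$. These maps are quasi-isomorphisms by Proposition~\ref{prop:rigid}. Together with Proposition~\ref{prop:cuts}, this gives (H2). The argument applies to any initial segment of the generators. So $\cM^\bullet_{<i}$ and $\cM^\bullet_{[i]}$ are homologically constant as soon as their differentials are defined.

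(2) Suppose that $\theta$ is defined in stages less than $i$, where $i\ge1$. Let $B^n$ be the collection \eqref{eq:leading}, restricted to inputs of colour $x$ and outputs of colour $y$. It is a cosimplicial subcomplex of $\cM^n_{[i]}$. Its last summand is a homologically constant subcomplex. The quotient by that summand has the differential induced by $d_K$, so it is homologically constant too. Hence so is $B^\bullet$.

The differential of $\cM$ restricts to a cycle of degree $-1$ in $\Hom_\Sy(\cW_i,B^0)$. By Proposition~\ref{prop:models} and the lifting principle, it lifts to a cycle
\[
\theta\in\Hom_\Sy(\cW_i,\Hom_\Delta(K^\bullet,B^\bullet)).
\]
View $\theta$ as a cosimplicial map $\cW_i\otimes K^\bullet\to B^\bullet$. The cycle condition reads $d\theta+\theta(\id\otimes d_K)=0$, which says that $d=\id\otimes d_K+\theta$ squares to zero on $\cW_i\otimes K^\bullet$.

(3) Suppose that the extension $\phi$ is defined on $\cM^\bullet_{[i]}$, and let $\theta$, $\theta'$ belong to the two frames. The formula $\phi=\id+\eta$ extends it to a chain map on $\cW_i\otimes K^\bullet$ exactly when
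\[
\partial\eta=\phi\theta-\theta'\qquad\text{in }\Hom_\Sy(\cW_i,\Hom_\Delta(K^\bullet,\cN^\bullet_{[i]})).
\]
The right-hand side is a cycle, and the given isomorphism solves the equation in dimension zero. By Proposition~\ref{prop:models} and the lifting principle, this solution extends to all dimensions. An isomorphism in dimension zero exists by Proposition~\ref{prop:mor}.
\end{proof}

\begin{remark}
It is pointed out in \cite{DP} that, for a Koszul operad $\cP$, the non-leading terms involve choices. These choices do not affect the isomorphism class. Indeed, let $\cN\to\cP_\ar$ be any resolution of the shape considered there; it contains two copies of~$\cM$. Lifting along $\cM\to\cP_\ar$ gives a map $\varepsilon\colon\cN\to\cM$ that is the identity on both copies. Replace each generator $w\otimes\mathbf{01}$ by $w\otimes\mathbf{01}-\varepsilon(w\otimes\mathbf{01})$, with the correction taken in the first copy. Then $\cN$ becomes a frame truncated at dimension one, with codegeneracy $\varepsilon$, and Theorem~\ref{th:exist} applies.
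\end{remark}

\subsection{Necessity of the assumptions}

\begin{theorem}\label{th:sharp}
Suppose that a triangulated prop $\cQ$ satisfies the homotopy hypothesis.
\begin{enumerate}
\item Condition \textup{(P)} holds. For this, property \textup{(H1)} in dimension one is enough.
\item If $\kk$ is a field and $\cQ$ is augmented, then condition \textup{(C)} holds.
\end{enumerate}
Thus an augmented triangulated prop over a field satisfies the homotopy hypothesis if and only if it satisfies \textup{(P)} and~\textup{(C)}.
\end{theorem}

The first part is akin to Berglund's observation \cite{Ber} that the symmetric tensor trick requires rational coefficients.

\begin{proof}
(1) Let $E$ be a homogeneous component of $\cV_i(r,m)$. For $v\in E$, let $\lambda(v)\in\cV_i(r,m)_y\otimes(K^1)^{\otimes r}$ be the second leading term of $\theta(sv\otimes\mathbf{01})$. Put $e=\mathbf1-\mathbf0$, and use the basis $\mathbf0$, $e$, $\mathbf{01}$ of~$K^1$. The monomials of $d^2(sv\otimes\mathbf{01})=0$ that contain a vertex from $(\cV_i)_y$ give
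\[
(\id\otimes d)\lambda(v)=\pm\,v\otimes\bigl((\mathbf0+e)^{\otimes r}-\mathbf0^{\otimes r}\bigr).
\]
For $1\le j\le r$, let $\varphi_j\colon E\to E$ be the coefficient of $e^{\otimes(j-1)}\otimes\mathbf{01}\otimes\mathbf0^{\otimes(r-j)}$ in~$\lambda$. Since $\lambda$ is equivariant, $\varphi_j$ commutes with $S_m\times S_{j-1}$. Comparing the coefficients of $e^{\otimes j}\otimes\mathbf0^{\otimes(r-j)}$, we find
\[
\sum_{g\in S_j/S_{j-1}}g\varphi_jg^{-1}=\pm\id_E.
\]
Higman's criterion \cite{Hig} says that if the identity of a module is a relative trace from a subgroup of finite index, then the module is a summand of the module induced from its restriction to that subgroup. Applying it for $j=r,\ldots,1$, we see that $E$ is a summand of the module induced from its restriction to~$S_m$. The same argument for the first leading term shows that this restriction is a summand of $\kk[S_m]\otimes E$. Since $E$ is projective over $\kk$, it is projective over $\kk[S_m\times S_r^{\mathrm{op}}]$.

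(2) Suppose that $\kk$ has characteristic $p>0$, and that there are non-zero homogeneous generators $v\in\cV(0,m)$ and $u\in\cV(r,0)$. We shall contradict (H2).

We first construct an algebra $Y$ on which every non-zero $\cV_i(a,b)$ with $a+b>0$ acts non-trivially. Let $Z$ be the sum of countably many copies of every shift of the complex $\kk\xrightarrow{\sim}\kk$. As $\cQ$ is augmented, zero operations make $Z$ a $\cQ$-algebra. Let $\cV_y$ act on $Z$ in this way and let $f$ act as the identity. At stage $i$, choose any equivariant action of $s\cV_i$, and define the action of $(\cV_i)_x$ by solving \eqref{eq:mor}: for $q\in\cV_i$, put $q_x=\partial(sq)-\tau(q)$. The identity $d^2(sq)=0$ shows that $\partial(q_x)=(dq)_x$, so the operations $q_x$ define a $\cQ$-algebra~$Y$. For $a+b>0$, the complex $\Hom(Z^{\otimes a},Z^{\otimes b})$ contains, in every pair of adjacent degrees, two regular representations joined by an isomorphism. So the map $q\mapsto\partial(sq)$ on $\cV_i(a,b)$ can be chosen to be zero, and it can be chosen to be non-zero. One of these choices makes $q\mapsto q_x$ non-zero.

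Assume that $r,m>0$. We may now choose $v$ and $u$ with $v_Y\ne0$ and $u_Y\ne0$. There are matrix units $\psi_1,\ldots,\psi_{rm}\in\Hom(Y,Y)$, for a homogeneous basis of $Y$, such that the scalar
\[
u_Y^{\otimes m}\circ(\psi_1\otimes\cdots\otimes\psi_{rm})\circ v_Y^{\otimes r}
\]
is non-zero. For large $n$, choose distinct simplices $\sigma_j\ni0$ of $\Delta^n$ of positive dimension, with $\dim\sigma_j\equiv|\psi_j|\pmod2$. Let $\Lambda$ be the commutative dg algebra that is polynomial on variables $t_j$, of even degree $\dim\sigma_j-|\psi_j|$, and exterior on the~$dt_j$. By Proposition~\ref{prop:expand}, the identity morphism of $Y$ extends to a map $M^n\to\End_{Y,Y}\otimes\Lambda$ that sends $f\otimes\sigma_j$ to $\psi_j\otimes t_j$. This map sends the closed diagram
\[
z=u_y^{\otimes m}\circ\bigl((f\otimes\sigma_1)\otimes\cdots\otimes(f\otimes\sigma_{rm})\bigr)\circ v_x^{\otimes r}\in M^n(0,0)
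\]
to a non-zero multiple of $t_1\cdots t_{rm}$. In particular, $z$ has even degree.

If $r=0$ or $m=0$, there is a non-zero homogeneous $q\in\cV(0,0)$. In that case we take $z=sq\otimes\sigma_1$, with $\sigma_1\ni0$ of positive dimension chosen to make $|z|$ even, and we send $z$ to $t_1$ in the same way.

In both cases, $z^p$ is a cycle of the graded commutative algebra $M^n(0,0)$. It is not a boundary, since its image in $\Lambda$ does not lie in the ideal generated by the~$dt_j$. But it is killed by $\cM^n\to\cM$, which contradicts (H2).
\end{proof}

\begin{corollary}
The operads of homotopy associative, homotopy Leibniz and homotopy Zinbiel algebras satisfy the homotopy hypothesis over every ring. The operads $L_\infty$ and $C_\infty$ satisfy it if and only if $\kk\supset\QQ$.
\end{corollary}

\begin{proof}
In the first three cases, the generators are regular representations. For $L_\infty$ and $C_\infty$, the generators of prime arity $p$ have rank $1$ and $(p-1)!$ respectively. If $p$ is not invertible, $\kk$ maps to a field of characteristic $p$, and over that field the dimension of a projective $S_p$-module is divisible by~$p$.
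\end{proof}

\section{Comparison of the homotopies}\label{sec:comparison}

In this section, we assume (P) and (C), and we fix a frame $\cM^\bullet$.

\subsection{Concordance, Quillen homotopy and operadic homotopy}

We treat all the ``parametrised'' notions at once, by the bisimplicial argument of Dwyer and Kan~\cite{DK}. No model structure on $\cQ$-algebras is needed.

\begin{theorem}\label{th:compare}
Let $N_\bullet$ be a simplicial bimodule with $N_0=\End_{X,Y}$. Suppose that, whenever $\cW(r,m)\ne0$, the simplicial complex $N_\bullet(r,m)$ is homologically constant and each of its homogeneous components has trivial homotopy groups. Then $[M,N_\bullet]$ is a Kan complex, and there are weak equivalences
\[
[M,N_\bullet]\longrightarrow\operatorname{diag}\,[M^\bullet,N_\bullet]\longleftarrow\Op_\bullet(X,Y)
\]
which are the identity on vertices. This applies to each of $\Conc^\Omega_\bullet$, $\Conc^C_\bullet$, $\Conc^K_\bullet$ and $\MC_\bullet$ that is defined.
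\end{theorem}

\begin{proof}
Let $M_{(i)}\subset M$ be the sub-bimodule generated by $\cW_{<i}$, and put $H_\bullet=\Hom_\Sy(\cW_i,N_\bullet)$. The restriction map $[M_{(i+1)},N_\bullet]\to[M_{(i)},N_\bullet]$ is a pullback of the map $\partial$ from the elements of degree $0$ of $H_\bullet$ to its cycles of degree~$-1$. Since $H_\bullet$ is homologically constant, its normalisation is an acyclic complex in each positive simplicial dimension. So this map of simplicial modules is surjective on normalisations in positive dimensions, and is therefore a Kan fibration \cite[III.2]{GJ}. Thus $[M,N_\bullet]$ is the limit of a tower of fibrations over a point.

Fix $n$. By Proposition~\ref{prop:expand},
\[
[M^n,N_\bullet]\cong[M,N_\bullet]\times\prod_{\sigma\ni0,\ \dim\sigma>0}\Hom_\Sy(\cW\otimes\sigma,N_\bullet)_0,
\]
where the subscript denotes maps of degree zero. The last factor has trivial homotopy groups, because $\cW$ is projective. Hence the degeneracy $[M,N_\bullet]\to[M^n,N_\bullet]$ is a weak equivalence.

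Now fix $q$. Evaluation at a vertex, $N_q\to N_0$, is a surjective quasi-isomorphism in the biarities of~$\cW$. The bimodule $M^n$ is obtained from $M^{\partial\Delta^n}$ by attaching a shifted copy of $\cW_i$ for $i=0,1,\ldots$ in turn. By the lifting principle, $[M^\bullet,N_q]\to[M^\bullet,N_0]$ is a trivial fibration, so its section given by the degeneracy is a weak equivalence. Both required equivalences follow, since a levelwise weak equivalence of bisimplicial sets induces a weak equivalence of diagonals \cite[IV.1]{GJ}.

In the four examples, $N_\bullet(r,m)$ is obtained by applying an additive dg functor to $\Omega_\bullet$, to $C_\bullet^{\otimes m}$ with $m\ge1$, or to $C_\bullet^{\otimes r}$ with $r\ge1$. Such functors preserve the homotopy equivalences and contractions of Section~\ref{sec:simplices}, so the assumptions hold.
\end{proof}

\subsection{Gauge homotopy and operadic homotopy}

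The uniqueness of frames turns some of the equivalences into isomorphisms. The proof uses the description of $\gamma_\bullet$ by homotopy transfer, known for $L_\infty$-algebras from \cite{Ban,Get,RN}. In dimension one, it is the transfer of \cite{DP}, carried out on forms rather than on their duals.

\begin{theorem}\label{th:gauge}
\leavevmode
\begin{enumerate}
\item If $\kk\supset\QQ$, then $\Op_\bullet(X,Y)\cong\gamma_\bullet(X,Y)$. Moreover, there is a frame with property \textup{(H1)} in which the leading terms of $\theta(sv\otimes\mathbf{01})$ are $\pm[[\mathbf{01}]]_m\circ v_x$ and $\pm v_y\circ[[\mathbf{01}]]_r$. Here $[[\mathbf{01}]]_r$ is the average over $S_r$ of $\sum_{a+b=r-1}\mathbf1^{\otimes b}\otimes\mathbf{01}\otimes\mathbf0^{\otimes a}$.
\item If $\cQ$ is an operad, then $\Op_\bullet(X,Y)\cong\Conc^C_\bullet(X,Y)$ over any ring.
\end{enumerate}
Both isomorphisms of simplicial sets are the identity on vertices.
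\end{theorem}

\begin{proof}
By Theorem~\ref{th:exist}(3), it is enough to obtain each isomorphism for one frame on~$\cM$. We treat the two cases together. In the first, let $N\{n\}=N\otimes\Omega_n$ for any bimodule~$N$. In the second, let $N\{n\}(r,m)=N(r,m)\otimes C_n^{\otimes m}$, with $\cQ$ acting on outputs through the section $\rho$ of Proposition~\ref{prop:path}. In that case all elements of $\cW$ have one output, and we put $\iota=I=\id$ and $h=0$ on~$C_n$. Call a morphism to $N\{n\}$ \emph{gauged} if $h$ kills its restriction to the generators.

We construct, by induction on $i$, a cosimplicial differential on the free bimodule $M^n_{(i)}$ on $\cW_{<i}\otimes K^n$, with the following property. For every $N$, the rule $\alpha\mapsto I\alpha|_{\cW_{<i}}$ is a bijection from the gauged morphisms $M_{(i)}\to N\{n\}$ to $[M^n_{(i)},N]$. For $i=0$ there is nothing to do.

Let $\alpha_n\colon M_{(i)}\to M^n_{(i)}\{n\}$ be the gauged morphism that corresponds to the identity. Define
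\[
\theta=I\alpha_nd|_{\cW_i}\in\Hom_\Sy(\cW_i,M^n_{(i)}\otimes C_n)=\Hom_\Sy(\cW_i\otimes K^n,M^n_{(i)}).
\]
This is a cycle of degree $-1$, so $d=\id\otimes d_K+\theta$ defines a differential on $M^n_{(i+1)}$. For $\xi\colon[n]\to[n']$, the two morphisms $\xi_*\alpha_n$ and $\xi^*\alpha_{n'}$ from $M_{(i)}$ to $M^{n'}_{(i)}\{n\}$ are gauged and have the same image under $I$. So they are equal, and $\theta$ is cosimplicial.

Let $\phi\in[M^n_{(i)},N]$ correspond to the gauged morphism $\alpha=\phi\alpha_n$, and put $z=\alpha d|_{\cW_i}$. The gauged extensions of $\alpha$ to $M_{(i+1)}$ are the solutions of $\partial u=z$, $hu=0$. The extensions of $\phi$ to $M^n_{(i+1)}$ are the solutions of $\partial\beta=\phi\theta=Iz$. By \eqref{eq:dupont}, the formulae
\[
\beta=Iu,\qquad u=\iota\beta+hz
\]
give mutually inverse bijections between these two sets. This completes the induction.

The last formula also shows inductively that $\alpha_n(\cW_j)$ involves only generators of stage at most~$j$. Hence $\theta(\cW_i\otimes K^n)\subset\cM^n_{[i]}$. For $n=0$ we recover $\cM$, so we have a frame. Taking $N=\End_{X,Y}$ gives the two isomorphisms.

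In the first case, $\alpha_n(\tau(v))$ involves only generators of stage less than that of~$v$. So (H1) holds, and the leading terms come from $\alpha_n(f)^{\otimes m}v_x-v_y\alpha_n(f)^{\otimes r}$. We have $\alpha_1(f)=(1-t)\mathbf0+t\mathbf1\pm\mathbf{01}\,dt$. In the integral of its $r$-th tensor power, a tensor with one factor $\mathbf{01}$, $a$ factors $\mathbf0$ and $b$ factors $\mathbf1$ has, up to a common sign, the coefficient
\[
\int_0^1(1-t)^at^b\,dt=\frac{a!\,b!}{r!}.
\]
This is its coefficient in $[[\mathbf{01}]]_r$.
\end{proof}

All our simplicial sets are Kan complexes, so two vertices are joined by an edge exactly when they lie in the same component. We arrive at the following conclusion.

\begin{corollary}
Let $\cQ$ be a triangulated prop over a commutative ring, satisfying \textup{(P)} and \textup{(C)}. Operadic homotopy is an equivalence relation on the homotopy morphisms between any two $\cQ$-algebras, and it does not depend on the frame. It coincides with each of de Rham concordance, \v Cech concordance, Quillen homotopy and gauge homotopy that is defined.
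\end{corollary}

\section{Operadic homotopy and strict algebras}\label{sec:strict}

\subsection{The homology of the prop of homotopies}

Let $\cP$ be a prop concentrated in degree zero, and let $\cQ\to\cP$ be a triangulated resolution satisfying (P) and~(C). We ask whether $\cM^n$ resolves $\cP_\ar$, as it does for operads by Remark~\ref{rem:operad}. Regard $\cP$ as a linear category, and define a left and a right module over it by
\[
L_{a,c}(j)=\cP(a,j+c),\qquad R_{b,e}(j)=\cP(j+b,e).
\]
The action is on the first $j$ outputs, respectively on the first $j$ inputs.

\begin{theorem}\label{th:tor}
Consider the component of $\cM^n$ with $a$ inputs and $c$ outputs of colour $x$, and with $b$ inputs and $e$ outputs of colour~$y$. For every frame and every $n$, its homology is
\[
\Tor^\cP_*(R_{b,e},L_{a,c}).
\]
The map $\cM^n\to\cP_\ar$ is a quasi-isomorphism if and only if all these groups vanish in positive degrees.
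\end{theorem}

\begin{proof}
By Theorem~\ref{th:exist}(1), we may replace $\cM^n$ by $\cQ_\ar$. We drop the subscripts of $L$ and $R$, and write $L^\cQ$, $R^\cQ$ for the analogous modules over~$\cQ$.

In the prop freely generated by $\cP_x$, $\cP_y$ and $f$, cut each monomial along its vertices~$f$. This identifies the component in question with $\bigoplus_jR(j)\otimes_{S_j}L(j)$, and the defining relations of $\cP_\ar$ become those of the tensor product over~$\cP$. So the component of $\cP_\ar$ is $R\otimes_\cP L$. Likewise, that of $\cQ_\ar$ is $R^\cQ\otimes_\cQ L^\cQ$.

Let $G(j)\subset\cQ(a,j+c)$ be spanned by the graphs in which every vertex leads to one of the last $c$ outputs. Every graph splits uniquely into the part formed by the vertices with this property and the rest. Hence, as a graded module,
\[
L^\cQ=\bigoplus_j\cQ(j,-)\otimes_{S_j}G(j).
\]
Each connected component of a graph from $G(j)$ contains an input or one of the last $c$ outputs. The argument of Proposition~\ref{prop:rigid}, with the first $j$ outputs unlabelled, then shows that $G(j)$ is projective over $\kk[S_j]$. Number the generators by their stage. The differential maps each weight component of $G$ into the submodule generated by components of smaller weight. Thus $L^\cQ$ is built by successively attaching projective modules, and $-\otimes_\cQ L^\cQ$ preserves quasi-isomorphisms.

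It follows that $\cP\otimes_\cQ L^\cQ$ is a cofibrant resolution of the $\cP$-module $L$, and that
\[
R^\cQ\otimes_\cQ L^\cQ\to R\otimes_\cQ L^\cQ=R\otimes_\cP(\cP\otimes_\cQ L^\cQ)
\]
is a quasi-isomorphism. The target computes $\Tor^\cP_*(R,L)$, and the map to $\cP_\ar$ induces the projection onto $\Tor_0$.
\end{proof}

\subsection{Examples and a counterexample}

Here $\kk$ is a field of characteristic zero. Say that $\cP$ is \emph{factorised} if it contains the prop $\cA$ of an operad and the opposite $\cB$ of the prop of an operad, such that composition gives isomorphisms
\[
\bigoplus_N\cA(N,m)\otimes_{S_N}\cB(r,N)\cong\cP(r,m).
\]
The props of bialgebras and of Lie bialgebras have this property, with the associative and the Lie operad respectively in both roles \cite{EE,EH}.

\begin{corollary}
If $\cP$ is factorised, then each $\cM^n$ is a resolution of $\cP_\ar$. In particular, this holds for bialgebras and for Lie bialgebras.
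\end{corollary}

\begin{proof}
Since $\cB$ is opposite to the prop of an operad, $\cB(j+b,N)$ is the sum of $\cB(j,J)\otimes\cB(b,J')$ over the decompositions $\{1,\ldots,N\}=J\sqcup J'$. Therefore each $R_{b,e}$ is a projective right $\cB$-module. The case $b=0$ says that $\cP$ itself is one.

The analogous decomposition of $\cA(N,j+c)$ gives $L_{a,c}(j)=\bigoplus_N\cA(N,j)\otimes_{S_N}L'(N)$, where
\[
L'(N)=\bigoplus_{N'}\cA(N',c)\otimes_{S_{N'}}\cB(a,N+N')
\]
is a $\cB$-submodule of $L_{a,c}$. In other words, $L_{a,c}=\cP\otimes_\cB L'$. Hence $\Tor^\cP_*(R_{b,e},L_{a,c})=\Tor^\cB_*(R_{b,e},L')$, and this vanishes in positive degrees.
\end{proof}

\begin{proposition}
There is a finitely generated Koszul properad $\cP$ for which no $\cM^n$ is a resolution of~$\cP_\ar$.
\end{proposition}

\begin{proof}
Let $\cP$ be generated by a product $\mu$ and a coproduct $\delta$ of degree zero, with all connected composites equal to zero. The bar construction of $\cP$ has zero differential. So $\cP$ is Koszul, and its minimal model $\cQ$ is the cobar construction of the cofree coproperad on $s\mu$ and $s\delta$~\cite{Val07}. A monomial of $\cQ$ is a graph $\Gamma$ with vertices $\mu$ and $\delta$, divided into connected blocks, and the differential splits a block in two. Thus the complex $\cQ$ is a direct sum over the graphs~$\Gamma$.

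Take for $\Gamma$ the chain $\delta\to\mu\to\mu$, with one edge for each arrow, and number its vertices $1,2,3$. The corresponding summand is the acyclic complex
\[
\kk\cdot(123)\longrightarrow\kk\cdot(12|3)\oplus\kk\cdot(1|23)\longrightarrow\kk\cdot(1|2|3)
\]
in degrees $2,1,0$. Give the colour $x$ to the output leg of the first vertex, and the colour $y$ to the input leg of the third one. Give the colour $x$ to the other inputs and the colour $y$ to the other output. A directed path from the $y$-input to the $x$-output exists only in the monomial $(123)$, where both legs belong to the same generator of $\cQ$. By Proposition~\ref{prop:cuts}, this component of $\cQ_\ar$ has a direct summand obtained from the complex above by deleting $(123)$. Hence $H_1(\cM^n)=H_1(\cQ_\ar)\ne0$, whereas $\cP_\ar$ is concentrated in degree zero. By Theorem~\ref{th:tor}, the conclusion does not depend on the resolution~$\cQ$.
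\end{proof}

\section{Further directions}\label{sec:future}

Theorem~\ref{th:tor} attaches to every prop a family of homology groups that Koszulness does not force to vanish. We do not know whether they vanish for involutive Lie bialgebras. It would be useful to have a criterion in terms of a presentation of the prop.

We have proved that condition (C) is necessary only for augmented props over a field. Over $\mathbb{Z}$, the element $z^p$ used in Theorem~\ref{th:sharp} is no longer a cycle, and we have not settled the question for general rings. That proof traces the failure of the homotopy hypothesis to the strict commutativity of closed diagrams. This suggests looking for a version of Theorem~\ref{th:exist}, without condition~(C), for props in which closed diagrams commute only up to coherent homotopy.

\end{document}
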